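\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\DN}{\mathrm{DN}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Multivariate approximation in total variation using stable differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for a large class of dependent random vectors, convergence in distribution automatically strengthens to convergence in total variation, unless there is an arithmetic obstruction. The basis is an inequality for the distance between the laws of $W$ and $W+h$, valid when $W$ can be moved by independent switches whose effects are only approximately additive. The error caused by non-additivity does not grow with $h$. The inequality applies to functions of independent variables whose first differences are stable under noise. In particular, the total variation forms of the theorems of Gnedenko, Stone and Prokhorov extend from sums of independent vectors to stabilizing functionals, with no assumption on the rate of stabilization. We give four applications: integer valued polynomials, the rank of a random subset of an arbitrary matroid, stationary sums with summable physical dependence, and the number of components of the excursion and level sets of a smooth Gaussian field.
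\end{abstract}

\noindent\textit{Key words and phrases}: Total variation approximation, local limit theorem, stabilization, noise stability, Bernoulli part.

\medskip\noindent\textit{AMS Subject Classification}: Primary 60F05; secondary 60D05, 60G60, 05B35.

\section{Introduction}

This paper gives general conditions under which a central limit theorem for dependent random vectors also approximates the probabilities of arbitrary sets. For vectors in $\Z^d$, the natural approximation is the discrete normal law $\DN_d(\mu,V)$. This is the law of $[G]$, where $G\sim\mathcal N_d(\mu,V)$, and $[x]=w$ when $w\in\Z^d$ and $x\in w+[-\frac12,\frac12)^d$. We write $\dtv(W,W')$ for the total variation distance between the laws of $W$ and $W'$.

Barbour \& Xia (2018), building on Barbour, Luczak \& Xia (2018), obtain discrete normal approximation with error $O(n^{-1/2}\log n)$ for sums of locally dependent vectors. Their bound includes a coefficient $\e_W$, which measures the distance between certain conditional laws and their unit translates. They identify its estimation as the main difficulty, and each of their four examples needs its own argument. A similar coefficient appears in Fang (2014). The interpolation inequalities of R\"ollin \& Ross (2015) do not need local dependence. However, if only a central limit theorem is known, they call for a bound such as $\dtv(W,W+1)=O((\Var W)^{-1/2})$. A different method is to find inside $W$ an exactly independent sum with variance of the same order as that of $W$; see McDonald (1979), Davis \& McDonald (1995) and, for stochastic geometry, Penrose \& Peres (2011). For non-singular sums of scores, Cong \& Xia (2020) prove total variation bounds when the radius of stabilization has exponential or sufficiently fast polynomial tails.

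Convergence in distribution is known under much weaker assumptions. The following theorem of Penrose (2001, 2005) develops the method of Kesten \& Lee (1996). Let $Y=(Y_x,\,x\in\Z^\nu)$ be independent and identically distributed, and let $Y'$ be an independent copy. For an $\R^d$-valued function $W_n$ of $Y$, let $\D_{n,x}$ be the change in $W_n$ when $Y_x$ is replaced by $Y'_x$. For a function $\D^\infty$ of $(Y,Y'_0)$, let $\D^\infty_x$ be its translate to the site $x$.

\begin{theorem}[Penrose]\label{penrose}
Let $W_n$ depend on the variables in $B_n=\{1,\dots,n\}^\nu$. Suppose that $\sup_{n,x}\E|\D_{n,x}|^\gamma<\infty$ for some $\gamma>2$, and that $\D_{n,x_n}-\D^\infty_{x_n}\to0$ in probability whenever $\mathrm{dist}(x_n,B_n^c)\to\infty$. Then $n^{-\nu}\Cov W_n\to\Sigma$ and $n^{-\nu/2}(W_n-\E W_n)\Rightarrow\mathcal N_d(0,\Sigma)$, where
\[
\Sigma=\E\{\E(\D^\infty\mid\cF_0)\,\E(\D^\infty\mid\cF_0)^T\},
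\]
and $\cF_0$ is generated by the $Y_x$ with $x\le0$ in the lexicographic order.
\end{theorem}

No rate of stabilization is assumed here. The hypotheses provide no independent summand, and they allow $\dtv(W_n,W_n+e_j)$ to tend to zero arbitrarily slowly. The methods described above therefore do not apply. We prove that, nevertheless, \emph{if $W_n\in\Z^d$ and the values of $\D^\infty$ generate the group $\Z^d$, then}
\[
\dtv\bigl(W_n,\DN_d(\E W_n,\Cov W_n)\bigr)\to0 .
\]
For sums of independent vectors, this is Gnedenko's condition. We also prove the analogues of the theorems of Stone (1965) and Prokhorov (1952) for non-lattice and non-singular vectors.

In Section~\ref{main}, we state the underlying inequality, Theorem~\ref{smooth}, and a general limit theorem, Theorem~\ref{limit}. Neither involves any geometry, and the limit need not be normal. They can be viewed as discrete counterparts of theorems on convergence in variation for images of smooth measures under Sobolev maps (Davydov 1992; Alexandrova, Bogachev \& Pilipenko 1999). As in that theory, we exploit the fact that a map with small mean gradient is Lipschitz on a large set.

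In Section~\ref{indep}, we treat functions of independent variables, and deduce the results for stabilizing functionals in Theorem~\ref{stab}. Examples follow in Section~\ref{examples}. Our local limit theorems are in total variation rather than pointwise; at this level of generality, the pointwise statement is false. We obtain rates when the hypotheses are quantified, but do not claim that these rates are optimal.

\section{Main theorems}\label{main}

The proofs of Theorems~\ref{smooth} and~\ref{limit} are given in Section~\ref{proofs}. Throughout, $U_0$ is uniform on $[-\frac12,\frac12)^d$, and $K$ is standard normal in $\R^d$. Auxiliary vectors such as these are independent of everything else. Constants $C_d$ depend only on $d$.

Let $\xi=(\xi_{lj},\ 1\le l\le k,\ 1\le j\le N)$ be independent fair bits, which we call switches. Let $F\colon\{0,1\}^{kN}\to\R^d$ be a random function independent of $\xi$. Write $\partial_{lj}F(\xi)$ for the change in $F(\xi)$ as $\xi_{lj}$ goes from $0$ to $1$. For a random vector $W$ and $v_1,\dots,v_k\in\R^d$, define
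\begin{equation}\label{beta}
\beta_W(N;v_1,\dots,v_k):=\inf_F\Bigl\{\dtv(W,F(\xi))+\frac1N\sum_{l=1}^k\sum_{j=1}^N\E|\partial_{lj}F(\xi)-v_l|\Bigr\}.
\end{equation}
If $W$ has $\sum_{l,j}\xi_{lj}v_l$ as an independent summand, then $\beta_W=0$. In general, $\beta_W$ is the average error per switch. It can be small even when the accumulated error is far larger than the lattice spacing.

\begin{theorem}\label{smooth}
For any random vector $W$ in $\R^d$, any $N\ge1$ and any $h\in\R^d$,
\begin{equation}\label{key}
\dtv(W+U_0,\,W+U_0+h)\le C_d\,\beta_W(N;e_1,\dots,e_d)+\frac{d\,|h|_1}{\sqrt N}.
\end{equation}
If $W$ and $h$ are in $\Z^d$, then $U_0$ can be omitted.
\end{theorem}

The essential feature is that the first term is not multiplied by $|h|$, as it would be if a bound for unit shifts were iterated. Both terms have the right order. For $d=1$ and $T\sim\mathrm{Bi}(N,\frac12)$, this is shown by $W=T$ and by $W=T+\lfloor\e T\rfloor$.

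Any bound in a weak metric now gives one in total variation.

\begin{corollary}\label{quant}
Let $W\in\Z^d$, and let $\omega$ be its $L^1$ Wasserstein distance from $\mathcal N_d(\mu,V)$. Suppose that the eigenvalues of $V$ are at least $N$. Then
\[
\dtv(W,\DN_d(\mu,V))\le C_d\Bigl\{\beta_W(N;e_1,\dots,e_d)+\Bigl(\frac{1+\omega}{\sqrt N}\Bigr)^{1/2}\Bigr\}.
\]
\end{corollary}

\begin{proof}
Let $G\sim\mathcal N_d(\mu,V)$. By \eqref{key}, adding $sK$ changes the law of $W+U_0$ by at most $C_d(\beta_W+s/\sqrt N)$. It changes that of $G$ by at most $C_ds/\sqrt N$. An optimal coupling gives $\dtv(W+U_0+sK,G+sK)\le C_d(1+\omega)/s$. Take $s^2=(1+\omega)\sqrt N$, and use $[W+U_0]=W$.
\end{proof}

We turn to a sequence $W_n$, with a scale $m_n\to\infty$. We call $\cV\subset\R^d$ a \emph{set of steps} if, for all distinct $v_1,\dots,v_k\in\cV$,
\begin{equation}\label{steps}
\inf_{c>0}\ \limsup_{n\to\infty}\ \beta_{W_n}(\lceil cm_n\rceil;v_1,\dots,v_k)=0 .
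\end{equation}
Let $\G$ be the closed subgroup of $\R^d$ generated by $\cV$. If $\cV$ spans $\R^d$, then $\R^d/\G$ is compact, and so has a uniform distribution.

\begin{theorem}\label{limit}
Suppose that $m_n^{-1/2}(W_n-b_n)\Rightarrow Z$, and that there is a set of steps spanning $\R^d$. Then $Z$ has a density. Put $Z_n:=b_n+m_n^{1/2}Z$, and let $U$ be any random vector, with law not depending on $n$.
\begin{enumerate}
\item[(i)] $\dtv(W_n+U,Z_n)\to0$ if and only if $\dtv(W_n+U,W_n+U+h)\to0$ for each fixed $h\in\R^d$.
\item[(ii)] These conditions hold whenever $U$ has a density and its image in $\R^d/\G$ is uniform.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{lattice}
Suppose in addition that $W_n\in\Z^d$. Then $\dtv(W_n,[Z_n])\to0$ if and only if $\dtv(W_n,W_n+e_j)\to0$ for $1\le j\le d$. This is always the case if $\G=\Z^d$.
\end{corollary}

\begin{proof}
Take $U=U_0$, which is uniform modulo $\Z^d$, and note that
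\[
\dtv(W_n+U_0,W_n+U_0+h)\le\sum_j|h_j|\,\dtv(W_n,W_n+e_j).
\]
This gives sufficiency. Necessity holds because $\dtv(Z_n,Z_n+e_j)\to0$.
\end{proof}

Thus the smoothness needed for discrete normal approximation is unconditional and requires no rate. When the steps generate $\Z^d$, it need not be checked at all.

\section{Functions of independent variables}\label{indep}

Let $Y=(Y_i)$ be a countable family of independent random elements, with independent copy $Y'$. Let $Y^A$ be obtained from $Y$ by substituting $Y_i'$ for $Y_i$ for all $i\in A$. For $W=f(Y)\in\R^d$, put $\D_i:=f(Y^{\{i\}})-f(Y)$. For $0<\rho\le\frac12$, let $A$ contain each index independently with probability $\rho$, and put
\[
\D_i^\rho:=f(Y^{A\cup\{i\}})-f(Y^{A\setminus\{i\}}).
\]
This is the same difference, evaluated after a proportion $\rho$ of the other variables have been resampled. For a set $I$ of indices and a number $m>0$, define
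\[
S(\rho):=\frac1m\sum_{i\in I}\E|\D_i^\rho-\D_i|,\qquad
\kappa(v,\eta):=\#\{i\in I\colon|\D_i-v|\le\eta\}.
\]

\begin{proposition}\label{switch}
Let $a>0$ and $\eta\ge0$, and let $v_1,\dots,v_k$ be more than $2\eta$ apart. Then
\[
\beta_W(\lceil a\rho m\rceil;v_1,\dots,v_k)\le\sum_{l=1}^k\pr[\kappa(v_l,\eta)<am]+ke^{-a\rho m/4}+k\eta+\frac{2S(\rho)}a .
\]
\end{proposition}

\begin{proof}
Put $N=\lceil a\rho m\rceil$. Let $J$ contain each index independently with probability $2\rho$. Attach a fair bit to each index, and let $A$ consist of the members of $J$ whose bit is $1$. Then $A$ is as above, and $f(Y^A)$ has the law of $W$.

Let $\Omega_0$ be the event that each of the disjoint sets $\{i\in I\cap J\colon|\D_i-v_l|\le\eta\}$ has at least $N$ members. By Chernoff's bound, $\pr[\Omega_0^c]$ is at most the sum of the first two terms in the claim. On $\Omega_0$, let $J_l$ consist of the first $N$ members of the $l$-th set. These choices depend only on $(Y,Y',J)$.

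On $\Omega_0$, let $\xi_{lj}$ be the bit of the $j$-th member of $J_l$. Let $F$ be $f(Y^A)$, regarded as a function of these bits with everything else held fixed. Off $\Omega_0$, use fresh bits, and let $F(\xi)=\sum_{l,j}\xi_{lj}v_l$. Then $\xi$ is uniform and independent of $F$, and $\dtv(W,F(\xi))\le\pr[\Omega_0^c]$.

On $\Omega_0$, we have $\partial_{lj}F(\xi)=\D_i^\rho$, where $i$ is the $j$-th member of $J_l$. The pair $(\D_i,\D_i^\rho)$ is independent of the event $\{i\in J\}$. Hence the second term in \eqref{beta} is at most
\[
k\eta+\frac1N\,\E\sum_{i\in I\cap J}|\D_i^\rho-\D_i|=k\eta+\frac{2\rho mS(\rho)}N\le k\eta+\frac{2S(\rho)}a.\qedhere
\]
\end{proof}

Together with Corollary~\ref{quant}, this gives an explicit error bound. For limit theorems, let $Y$, $f$, $I$ and $m=m_n\to\infty$ depend on $n$. We say that the \emph{differences are stable} if
\begin{equation}\label{S}
\lim_{\rho\downarrow0}\ \limsup_{n\to\infty}S_n(\rho)=0 .
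\end{equation}
This is noise stability, in the sense of Benjamini, Kalai \& Schramm (1999), for the gradient of $f$. We call $v$ \emph{frequent} if
\[
\lim_{a\downarrow0}\ \limsup_{n\to\infty}\pr[\kappa_n(v,\eta)<am_n]=0\qquad\text{for every }\eta>0 .
\]

\begin{theorem}\label{stable}
If the differences are stable, then the frequent vectors form a set of steps. Thus Theorem~\ref{limit} and Corollary~\ref{lattice} apply to any limit in distribution of $m_n^{-1/2}(W_n-b_n)$, provided that the frequent vectors span $\R^d$.
\end{theorem}

\begin{proof}
In Proposition~\ref{switch}, choose $\eta$ small, then $a$, and then $\rho$. Take $c=a\rho$ in \eqref{steps}.
\end{proof}

We now return to an independent and identically distributed field $(Y_x,\,x\in\Z^\nu)$. Let $W_n=f_n(Y)$, which may depend on the whole field. Let $B_n\subset\Z^\nu$ be finite sets with $m_n:=|B_n|\to\infty$. We say that $W_n$ \emph{stabilizes} if, for some integrable function $\D^\infty$ of $(Y,Y'_0)$,
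\begin{equation}\label{stabdef}
\sum_{x\in B_n}\E|\D_{n,x}-\D^\infty_x|=o(m_n).
\end{equation}
The hypotheses of Theorem~\ref{penrose} imply \eqref{stabdef}, by uniform integrability. Poisson input is included by taking $Y_x$ to be the configuration in a unit cube, as in Penrose (2005). Let $\mathcal H_x$ be generated by $Y'$ and $(Y_z,\,z\ne x)$.

\begin{theorem}\label{stab}
Suppose that $W_n$ stabilizes, that $m_n^{-1/2}(W_n-b_n)\Rightarrow Z$, and that the support of $\D^\infty$ spans $\R^d$. Let $\G$ be the closed group generated by this support, and put $Z_n=b_n+m_n^{1/2}Z$. Then $Z$ has a density, and the following hold.
\begin{enumerate}
\item[(a)] If $W_n\in\Z^d$ and $\G=\Z^d$, then $\dtv(W_n,[Z_n])\to0$. For $W_n\in\Z^d$ and any $\G$, this convergence is equivalent to $\max_j\dtv(W_n,W_n+e_j)\to0$.
\item[(b)] If $\G=\R^d$, then $\dtv(W_n+U,Z_n)\to0$ for every $U$ with a density.
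\item[(c)] Suppose that the $B_n$ are cubes, that $\sum_{x\in B_n}\pr[\D_{n,x}\ne\D_x^\infty]=o(m_n)$, and that, with positive probability, the conditional law of $\D^\infty$ given $\mathcal H_0$ has an absolutely continuous component. Then $\dtv(W_n,Z_n)\to0$.
\end{enumerate}
\end{theorem}

In Theorem~\ref{penrose}, the formula for $\Sigma$ shows that it is singular if the support of $\D^\infty$ does not span $\R^d$. So the spanning condition is equivalent there to the non-singularity of $\Sigma$. Since $m_n^{-1}\Cov W_n\to\Sigma$, we can then replace $[Z_n]$ by $\DN_d(\E W_n,\Cov W_n)$. This proves the claim in the introduction.

\begin{proof}
Take $I=B_n$, and write $\D^\infty=D(Y,Y'_0)$. The pair $(Y^{A\setminus\{x\}},Y'_x)$ has the same law as $(Y,Y_x')$. Hence \eqref{stabdef} gives
\[
\limsup_nS_n(\rho)\le\E\bigl|D(Y^{A\setminus\{0\}},Y'_0)-D(Y,Y'_0)\bigr| .
\]
The right hand side tends to zero with $\rho$, because $D$ can be approximated in $L^1$ by functions of finitely many variables. So the differences are stable.

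Let $v$ be in the support of $\D^\infty$. The same approximation gives a weak law of large numbers: the proportion of $x\in B_n$ with $|\D_x^\infty-v|\le\eta/2$ tends in probability to a positive constant. By \eqref{stabdef}, the proportion with $|\D_{n,x}-\D^\infty_x|>\eta/2$ tends in probability to zero. So $v$ is frequent. The existence of the density, (a) and (b) now follow from Theorem~\ref{stable}.

In (c), the support of $\D^\infty$ has positive measure, so $\G=\R^d$. Applying (b) with $U$ uniform on a small ball, we see that it is enough to prove
\begin{equation}\label{micro}
\lim_{r\downarrow0}\ \limsup_n\ \sup_{|h|\le r}\dtv(W_n,W_n+h)=0 .
\end{equation}
The Lebesgue decomposition of the conditional law gives an event $E_0$ of positive probability such that $\pr[\D^\infty\in\cdot\,,E_0\mid\mathcal H_0]$ is a.s.\ absolutely continuous. Let $E_x$ be its translates. By ergodicity, for any $\delta>0$ there is a finite set $\Lambda$ with $\pr[\bigcup_{x\in\Lambda}E_x]\ge1-\delta$. Split this union into disjoint events $E'_x\subset E_x$, $x\in\Lambda$. The measure $\pr[\D_x^\infty\in\cdot\,,E_x'\mid\mathcal H_x]$ has a density $\psi_x$, and by dominated convergence
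\[
\omega_x(h):=\E\|\psi_x(\cdot-h)-\psi_x\|_1\to0\qquad\text{as }h\to0.
\]
Now $W_n=f_n(Y^{\{x\}})-\D_{n,x}$, and the first term is $\mathcal H_x$-measurable. Decomposing the law of $W_n$ over the translates by $z$ of the events $E_x'$ therefore gives
\[
\dtv(W_n,W_n+h)\le\delta+\sum_{x\in\Lambda}\bigl\{\omega_x(h)+2\pr[\D_{n,x+z}\ne\D^\infty_{x+z}]\bigr\}.
\]
Averaged over the $z$ with $\Lambda+z\subset B_n$, the last probabilities tend to zero. This proves \eqref{micro}.
\end{proof}

The following examples show the limits of these results. In each, $T_n=Y_1+\dots+Y_n$ is a sum of fair bits, and $k=k_n\to\infty$ with $k=o(\sqrt n)$.
\begin{enumerate}
\item Both $2T_n$ and $2T_n+Y_0$ have $\D^\infty=2(Y_0'-Y_0)$, but only the second is close to a discrete normal law on $\Z$. So $\D^\infty$ does not decide the matter when $\G\ne\Z^d$.
\item $W_n=T_n+\lfloor T_n/k\rfloor$ satisfies (a), but $\dtv(W_n,W_n+1)\asymp1/k$. So no rate can be asserted.
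\item Let $g$ have increments $1$, except for $k$ consecutive zero increments at $n/2$. Then $g(T_n)$ satisfies (a), but has an atom of order $k/\sqrt n$. So the pointwise local limit theorem can fail.
\item Let $g$ have increments $0$ and $2$ on alternate blocks of $k$ integers. Let $W_n=g(T_n)+T_k'$, with $T_k'$ an independent copy of $T_k$. Then $W_n$ has bounded differences, is asymptotically normal, and satisfies $\dtv(W_n,W_n+1)\to0$. Yet asymptotically half of its mass lies on a set of vanishing density. So some assumption such as \eqref{S} is necessary.
\end{enumerate}

\section{Examples}\label{examples}

The first two examples have no spatial structure, and use Theorem~\ref{stable}. The other two use Theorem~\ref{stab}.

\subsection{Polynomials}

Say that $W=f(Y)\in L^2$ has order at most $k$ if its Hoeffding decomposition $f=\sum_Hf_H$ involves only index sets with $|H|\le k$. The colouring and subgraph counts in Barbour \& Xia (2018) have orders at most $2$ and $3$. The next result is a lattice analogue of the total variation invariance principle of Nourdin \& Poly (2015). It puts no bound on the sizes of the dependence neighbourhoods, and the limit need not be normal.

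\begin{theorem}
Let $W_n\in\Z^d$ have order at most $k$, and let $m_n:=\operatorname{Tr}\Cov W_n\to\infty$. Suppose that the frequent vectors generate $\Z^d$. If $m_n^{-1/2}(W_n-\E W_n)\Rightarrow Z$, then $Z$ has a density, and $\dtv(W_n,[\E W_n+m_n^{1/2}Z])\to0$.
\end{theorem}

\begin{proof}
Given $A$, the two versions of the $i$-th difference of $f_H$ are equal if $A$ misses $H\setminus\{i\}$, and are uncorrelated otherwise. Different sets $H$ contribute orthogonal terms. Hence
\[
\sum_i\E|\D_i^\rho-\D_i|^2=4\sum_{H\neq\emptyset}|H|\{1-(1-\rho)^{|H|-1}\}\E|f_H|^2\le4k^2\rho\,m_n .
\]
Since $|x|\le|x|^2$ on $\Z^d$, we have $S_n(\rho)\le4k^2\rho$.
\end{proof}

\subsection{Ranks in matroids}

Let $r_n$ be the rank function of any matroid on $\{1,\dots,n\}$, and let $X_q$ contain each element independently with probability $q$. Special cases of $r_n(X_q)$ are the rank of a random set of rows of any matrix over any field and, up to an affine change, the number of bond percolation clusters in any graph. The functions $\varphi_n(q):=n^{-1}\E r_n(X_q)$ are concave and $1$-Lipschitz. So every sequence of matroids has a subsequence along which they converge, and the limit is differentiable outside a countable set.

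\begin{theorem}
Suppose that $\varphi_n\to\varphi$ on $(0,1)$, and that $\varphi$ is differentiable at $p\in(0,1)$, with $\varphi'(p)>0$. Then $W_n:=r_n(X_p)$ has variance of order $n$, and
\[
\dtv\bigl(W_n,\DN_1(\E W_n,\Var W_n)\bigr)\to0 .
\]
\end{theorem}

Differentiability cannot be omitted. For the uniform matroid of rank $\lfloor pn\rfloor$, $W_n$ has an atom of mass about $\frac12$.

\begin{proof}
Write $X=X_p$ and $Y_i=I[i\in X]$. The function $D_i(X):=r_n(X\cup\{i\})-r_n(X\setminus\{i\})$ takes values in $\{0,1\}$, and is non-increasing in $X$ by submodularity. We have $\D_i=(Y_i'-Y_i)D_i(X)$ and $\varphi_n'(q)=n^{-1}\sum_i\E D_i(X_q)$.

The intersection and the union of $X$ with its resampled version are random subsets with densities in $[p-\rho,p+\rho]$. So, with $m=n$ and $\rho$ small,
\[
S_n(\rho)\le\varphi_n'(p-\rho)-\varphi_n'(p+\rho).
\]
Concavity and the differentiability of $\varphi$ at $p$ now give \eqref{S}, and also $\varphi_n'(p)\to\varphi'(p)$.

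Put $G_i:=(1-Y_i)D_i(X)$ and $\bar G:=n^{-1}\sum_iG_i$, so that $\E\bar G\to(1-p)\varphi'(p)$. Form $X_{p+\delta}$ by adding each missing element to $X$ with probability $\delta/(1-p)$. Submodularity gives
\[
\E\{r_n(X_{p+\delta})\mid X\}-r_n(X)\le n\bar G\,\delta/(1-p).
\]
Both terms on the left have variance at most $n$, by the Efron--Stein inequality. Hence $\bar G\ge(1-p)\{\varphi(p+\delta)-\varphi(p)\}/\delta-o_{\pr}(1)$ for every small $\delta>0$. Since $\bar G$ is bounded and its mean converges, it follows that $\bar G\to(1-p)\varphi'(p)$ in $L^2$. The number of $i$ with $\D_i=1$ is $\sum_iG_iY_i'$, so $1$ is frequent.

It remains to prove asymptotic normality. With $\cF_i=\sigma(Y_1,\dots,Y_i)$ and $R_i:=\E(D_i\mid\cF_{i-1})$, we have
\[
W_n-\E W_n=\sum_i(Y_i-p)R_i .
\]
This is a martingale with bounded increments and predictable variation $p(1-p)\sum_iR_i^2$. By Jensen's inequality, $p(1-p)n\varphi_n'(p)^2\le\Var W_n\le n$.

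We compare covariances as in Newman (1980). The functions $G_i$, $R_i$, $R_i^2$ and $2R_i-R_i^2$ are all non-increasing in $X$. Harris's inequality therefore gives, for $i\le j$,
\[
\Cov(R_i^2,R_j^2)\le4\Cov(R_i,R_j)=\frac{4\Cov\{\E(G_i\mid\cF_{i-1}),\E(G_j\mid\cF_{i-1})\}}{(1-p)^2}\le\frac{4\Cov(G_i,G_j)}{(1-p)^2}.
\]
So $\Var(\sum_iR_i^2)=O(n^2\Var\bar G)=o(n^2)$, and the martingale central limit theorem applies (Hall \& Heyde 1980, Corollary~3.1). Now use Theorem~\ref{stable}, with $m_n=\Var W_n\asymp n$.
\end{proof}

\subsection{Stationary sums}

Let $X_x=g((Y_{x+z})_{z\in\Z^\nu})$ be integer valued and square integrable, and let $X^*_x$ be its value after $Y_0$ is resampled. Assume Wu's summability condition
\[
\sum_x\|X_x^*-X_x\|_2<\infty .
\]
For the cubes $B_n=\{1,\dots,n\}^\nu$ and $W_n=\sum_{x\in B_n}X_x$, El Machkouri, Voln\'y \& Wu (2013) show that $n^{-\nu}\Var W_n\to\sigma^2\ge0$ and $n^{-\nu/2}(W_n-\E W_n)\Rightarrow\mathcal N(0,\sigma^2)$. With $\D^\infty:=\sum_x(X_x^*-X_x)$, the left hand side of \eqref{stabdef} is at most
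\[
\sum_y\|X^*_y-X_y\|_1\,\#\{z\in B_n\colon z+y\notin B_n\}=o(n^\nu).
\]
Theorem~\ref{stab}(a) thus gives the following, with no mixing or finite range assumption.

\begin{theorem}
If the values taken by $\D^\infty$ with positive probability have greatest common divisor $1$, then $\sigma>0$ and $\dtv(W_n,\DN_1(\E W_n,\Var W_n))\to0$.
\end{theorem}

\subsection{Components of Gaussian excursion and level sets}

Let $\nu\ge2$, and let $X$ be the convolution of white noise on $\R^\nu$ with an even function $q\ne0$. We make the assumptions of Beliaev, McAuley \& Muirhead (2024):
\begin{itemize}
\item $\partial^\alpha q$ is continuous and integrable for $|\alpha|\le4$, and $q*q\in C^{10}$;
\item $\partial^\alpha q(x)=O(|x|^{-b})$ for $|\alpha|\le2$, for some $b>9\nu$.
\end{itemize}
The Bargmann--Fock field is an example. Fix a level $\ell$. Let $W_n=N_n(X)$ be the number of components of $\{X\ge\ell\}$, or alternatively of $\{X=\ell\}$, that lie in $[-n,n]^\nu$ and do not meet its boundary. Resampling a part of the noise can alter the field everywhere, and connectivity is not a local property.

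\begin{theorem}\label{nodal}
For every $\ell\in\R$, $(2n)^{-\nu}\Var W_n$ has a positive limit, and
\[
\dtv\bigl(W_n,\DN_1(\E W_n,\Var W_n)\bigr)\to0 .
\]
\end{theorem}

Those authors prove convergence in distribution. They prove that the limiting variance is positive if $\int q>0$, a condition which they expect to be unnecessary, and which we do not need.

Let $Y_x$ be the noise in $x+[0,1]^\nu$. Partition $\R^\nu$ into the open faces $\mathsf F$, of all dimensions, of these cubes. Call $y\in\mathsf F$ \emph{critical} for a function $g$ if $g(y)=\ell$ and the gradient $\nabla_{\mathsf F}g(y)$ along the face vanishes. We use the following facts from their paper.
\begin{enumerate}
\item[(G1)] $(2n)^{-\nu}\Var W_n\to\sigma^2\ge0$, and $(2n)^{-\nu/2}(W_n-\E W_n)\Rightarrow\mathcal N(0,\sigma^2)$ (Theorem~1.2).
\item[(G2)] The change in the count caused by resampling $Y_0$ has bounded moments of some order greater than $2$, uniformly over lattice translates of the boxes. It converges to a limit $\D^\infty$ along sequences of such boxes exhausting $\R^\nu$ (Section~3). Thus \eqref{stabdef} holds.
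\item[(G3)] For $g,p\in C^2$, $N_n(g+tp)$ is constant on any interval of $t$ on which $g+tp$ has no critical point in the box (a consequence of Lemma~2.1).
\item[(G4)] $\pr[\inf_{\mathsf F}\max\{|X-\ell|,|\nabla_{\mathsf F}X|\}\le\tau]\le C\tau^{1/2}$ for each face $\mathsf F$ (proof of Lemma~2.4, from Nazarov \& Sodin 2016, Lemma~7).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{nodal}]
By (G1), (G2) and Theorem~\ref{stab}(a), it is enough to show that $1\in\G$.

The support of the spectral measure contains an open set. The Fourier transform of a non-zero distribution of compact support cannot vanish on such a set. Hence $(X(x),\nabla X(x),X(y),\nabla X(y))$ is non-degenerate for $x\ne y$, and $X$ has full support in $C^2(O)$ for every closed ball $O$.

Write $X=X^\circ+\zeta p$, where $\zeta$ is the total noise in $[0,1]^\nu$ and $p=q*I_{[0,1]^\nu}$. Then $\zeta$ is standard normal and independent of $X^\circ$. Taking Fourier transforms shows that $p\not\equiv0$. Changing the signs of both $\zeta$ and $p$ if necessary, choose a closed ball $O$, inside an open unit cube, on which $p>0$. Put $X_t:=X+tp$, and let $\mathcal C$ be the closed set of pairs $(t,y)$ such that $|t|\le1$ and $y$ is critical for $X_t$.

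We note two almost sure properties of $\mathcal C$. First, it is bounded. Indeed, if a face $\mathsf F$ contains such a point $y$, then the event in (G4) occurs with $\tau=\|p\|_{C^1(\mathsf F)}$. These values of $\tau^{1/2}$ are summable, so the Borel--Cantelli lemma applies. Second, $\mathcal C$ contains no two points $(t,x)$ and $(t,y)$ with $x\in O$ and $y\ne x$. For $y$ in a face of dimension $k$, that would be a zero of a non-degenerate $C^1$ Gaussian field with $\nu+k+2$ components and $\nu+k+1$ parameters. This is excluded by Bulinskaya's lemma (Aza\"\i s \& Wschebor 2009, Proposition~6.11).

Let $x_*$ be the centre of $O$, and fix a small $t_1\in(0,1)$. With positive probability, $X$ is so close to $\ell-|x-x_*|^2$ in $C^2(O)$ that the following hold:
\begin{itemize}
\item for $|t|\le t_1$, $X_t$ is strictly concave on $O$ and less than $\ell$ on $\partial O$;
\item the strictly increasing function $t\mapsto\max_OX_t$ crosses $\ell$ at some $t_0\in(-t_1,t_1)$.
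\end{itemize}
Then $\mathcal C$ has exactly one point $(t_0,x_0)$ in $[-t_1,t_1]\times O$, and $x_0$ is interior to $O$. By compactness and the second property above, there is a $\delta>0$ such that $\mathcal C$ has no other point with $|t-t_0|\le\delta$, and $|t_0|+\delta<t_1$.

As $t$ passes $t_0$, one component is born inside $O$. The number of other components does not change. To see this, subtract from $X$ a bump function supported in $O$, large enough to make $X_t<\ell$ on $O$ for $|t|\le t_1$, and apply (G3). So, for all $n$ with $O\subset[-n,n]^\nu$,
\[
N_n(X_t)-N_n(X_{t'})=1\qquad\text{whenever } t_0-\delta<t'<t_0<t<t_0+\delta .
\]

Let $\tilde\zeta$ be an independent copy of $\zeta$. The normal law charges every interval. Conditioning on $X^\circ$ therefore shows that, with positive probability,
\[
N_n(X^\circ+\tilde\zeta p)-N_n(X^\circ+\zeta p)=1\qquad\text{for all large }n.
\]
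The two fields here are made from noises that agree outside $[0,1]^\nu$, and so they become the same field when the noise in that cube is replaced by $Y_0'$. By (G2), the displayed quantity thus converges in probability to a difference of two variables, each distributed as $\D^\infty$. This limit lies in $\G$ almost surely, so $1\in\G$.
\end{proof}

\section{The proofs of Theorems~\ref{smooth} and~\ref{limit}}\label{proofs}

We begin with a deterministic lemma. It says that a map whose gradient is close in mean to the identity carries the uniform law on a box nearly to a translate of itself. A box is a product of intervals of integers. For a box $Q$ and $u\colon Q\to\R^d$, let $\cE_Q(u)$ be the sum of $|u(x)-u(y)|$ over the nearest neighbour edges of $Q$.

\begin{lemma}\label{box}
Suppose that each side of $Q$ has between $L$ and $2L$ points, and let $T$ be uniform on $Q$. For any $u\colon Q\to\R^d$, there is a $c\in\R^d$ such that
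\[
\dtv\bigl(T+u(T)+U_0,\ T+c+U_0\bigr)\le C_d\,\cE_Q(u)/|Q| .
\]
\end{lemma}

\begin{proof}
We use the maximum norm in this proof, and write $\cE=\cE_Q(u)$. Let $g(x)$ be the sum of $|u(x)-u(y)|$ over the neighbours $y\in Q$ of $x$, so that $\sum_Qg=2\cE$. For a box $B\subset Q$ with at most $s$ points on each side,
\begin{equation}\label{poincare}
\frac1{|B|^2}\sum_{x,y\in B}|u(x)-u(y)|\le\frac s{|B|}\sum_Bg .
\end{equation}
This follows by changing $x$ into $y$ one coordinate at a time, and bounding each change by the variation of $u$ along the corresponding line in $B$.

\emph{A large set on which $u$ is Lipschitz.} We use the standard maximal function argument (see Haj\l asz 1996). For integers $r\ge0$, let $B(x,r):=\{y\in Q\colon|y-x|\le r\}$. These sets are boxes, and
\[
|B(x,R)|\le\{(2R+1)/(r+1)\}^d\,|B(x,r)|\qquad\text{for }R\ge r.
\]
Let $M(x)$ be the largest of the averages of $g$ over the sets $B(x,r)$. Vitali's covering lemma gives $\#\{M>\lambda\}\le C_d\cE/\lambda$.

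Write $u_B$ for the average of $u$ over $B$. Applying \eqref{poincare} along the radii $r,\lfloor r/2\rfloor,\dots,0$ gives $|u(x)-u_{B(x,r)}|\le C_drM(x)$. If $|x-y|=r\ge1$, then $B(y,r)\subset B(x,2r)\subset B(y,3r)$, and so \eqref{poincare} also gives $|u_{B(y,r)}-u_{B(x,2r)}|\le C_drM(x)$. Hence, for some $C_0=C_0(d)$,
\[
|u(x)-u(y)|\le C_0|x-y|\{M(x)+M(y)\}.
\]
So $u$ is $\frac12$-Lipschitz on $Q':=\{M\le1/(4C_0)\}$, and $|Q\setminus Q'|\le C_d\cE$.

\emph{Disjoint images.} Put $\delta(x):=\max_{y\in B(x,1)}|u(x)-u(y)|$, so that $\sum_Q\delta\le C_d\cE$. For $x\in Q'$, let $P_x$ be the open cube with centre $x+u(x)$ and side $(1-\delta(x))_+$. These cubes are disjoint. If $|x-y|=1$, their centres are at least $1-\min\{\delta(x),\delta(y)\}$ apart. If $|x-y|\ge2$, their centres are at least $|x-y|/2\ge1$ apart. Their total volume is at least
\[
|Q'|-d\sum_Q\delta\ \ge\ |Q|-C_d\cE .
\]

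\emph{Loss at the boundary.} By \eqref{poincare} with $B=Q$, some value $c$ of $u$ satisfies $\sum_Q|u-c|\le4L\cE$. Let $\tilde Q:=Q+c+[-\frac12,\frac12)^d$. Fix a face of $\tilde Q$, and a line of $Q$ perpendicular to it. Let $a$ be the maximum of $|u-c|$ on this line. If $x$ is $k$ steps from the relevant end of the line, then the part of $P_x$ beyond the face has volume at most $\min\{1,(a-k)_+\}$. The sum over $k\ge0$ is at most $a$. Now $a$ is at most the average of $|u-c|$ on the line, plus the variation of $u$ along the line. Summing over lines and faces, the total volume outside $\tilde Q$ is at most
\[
2d\Bigl\{L^{-1}\sum_Q|u-c|+\cE\Bigr\}\le10d\,\cE .
\]

The density of $T+u(T)+U_0$ is at least $1/|Q|$ on each $P_x$, and that of $T+c+U_0$ is $1/|Q|$ on $\tilde Q$. So both are at least $1/|Q|$ on a set of volume at least $|Q|-C_d\cE$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
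Take any $F$ in \eqref{beta}, with $k=d$ and $v_l=e_l$, and put
\[
\e:=\frac1N\sum_{l,j}\E|\partial_{lj}F(\xi)-e_l| .
\]
It is enough to prove \eqref{key} with $F(\xi)$ in place of $W$ and $\e$ in place of $\beta_W$.

\emph{Reduction to a map on a lattice.} For each $l$, put the switches $\xi_{l1},\dots,\xi_{lN}$ in an independent uniform random order. For $t\in\{0,\dots,N\}^d$, let $\xi(t)$ be the configuration in which exactly the first $t_l$ switches of class $l$ equal $1$, for each $l$. Define
\[
\Phi(t):=F(\xi(t))=:t+u(t).
\]
Let $T$ be independent of $F$ and the orderings, with law $\pi:=\mathrm{Bi}(N,\frac12)^{\otimes d}$. Then $\xi(T)$ is uniform and independent of $F$, so $\Phi(T)$ has the law of $F(\xi)$.

Given $F$ and $\xi(T)$, the next switch in the $l$-th ordering is uniform among the $N-T_l$ switches of that class which equal $0$. Also $\partial_{lj}F(\xi)$ does not depend on $\xi_{lj}$. Hence
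\begin{equation}\label{path}
\sum_{t\colon t_l<N}\pi(t)\,\frac{N-t_l}N\,\E|\Phi(t+e_l)-\Phi(t)-e_l|=\frac1{2N}\sum_{j=1}^N\E|\partial_{lj}F(\xi)-e_l| .
\end{equation}
Next,
\[
\min\{\pi(t),\pi(t+e_l)\}\le2\pi(t)(N-t_l)/N .
\]
This is clear for $t_l\le N/2$, and otherwise follows from $\pi(t+e_l)=\pi(t)(N-t_l)/(t_l+1)$. Summing \eqref{path} over $l$ therefore gives
\begin{equation}\label{edges}
\sum_{\text{edges }\{s,t\}}\min\{\pi(s),\pi(t)\}\,\E|u(s)-u(t)|\le\e .
\end{equation}

\emph{Decomposition into boxes.} The binomial probability function is unimodal. Slicing it at all heights represents it as the uniform law on a random interval $\mathsf I$, with $\E(1/|\mathsf I|)$ equal to the largest binomial probability. This is at most $N^{-1/2}$. Take $d$ independent copies of $\mathsf I$, and let $L$ be the smallest of their sizes, so that $\E(1/L)\le dN^{-1/2}$. Cut each copy into intervals having between $L$ and $2L$ points. This writes $\pi$ as a finite mixture, with weights $w_Q$, of uniform laws on boxes $Q$ satisfying the condition of Lemma~\ref{box} for some $L_Q$. Moreover,
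\[
\sum_Q\frac{w_Q}{L_Q}\le\frac d{\sqrt N},\qquad\text{and}\qquad\sum_{Q\ni t}\frac{w_Q}{|Q|}=\pi(t)\quad\text{for each }t .
\]
By the second relation, the total weight $\sum w_Q/|Q|$ of the boxes containing both ends of an edge $\{s,t\}$ is at most $\min\{\pi(s),\pi(t)\}$. So \eqref{edges} gives
\[
\sum_Qw_Q\,\E\,\cE_Q(u)/|Q|\le\e .
\]

\emph{Conclusion.} Let $T_Q$ be uniform on $Q$. A shift by $h$ changes the law of $T_Q+c+U_0$ by at most $|h|_1/L_Q$. Hence, conditionally on $\Phi$, Lemma~\ref{box} gives
\[
\dtv\bigl(\Phi(T_Q)+U_0,\ \Phi(T_Q)+U_0+h\bigr)\le2C_d\,\cE_Q(u)/|Q|+|h|_1/L_Q .
\]
Averaging over $Q$ and $\Phi$ proves \eqref{key}. The last assertion of the theorem follows by applying $[\,\cdot\,]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
Let $\Gamma$ be a non-singular matrix whose columns $v_1,\dots,v_d$ belong to $\cV$, and put
\[
\hat X_n:=m_n^{-1/2}(W_n+\Gamma U_0-b_n).
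\]
Applying Theorem~\ref{smooth} to $\Gamma^{-1}W_n$ gives, for all $c>0$ and $h\in\R^d$,
\[
\dtv(\hat X_n,\hat X_n+h)\le C\bigl\{\beta_{W_n}(\lceil cm_n\rceil;v_1,\dots,v_d)+c^{-1/2}|h|\bigr\},
\]
where $C$ depends only on $\Gamma$. By \eqref{steps}, it follows that
\begin{equation}\label{flat}
\lim_{s\downarrow0}\ \limsup_n\ \dtv(\hat X_n,\hat X_n+sK)=0 .
\end{equation}
Since $\hat X_n\Rightarrow Z$, the density of $\hat X_n+sK$ converges pointwise to that of $Z+sK$, for each fixed $s>0$. By Scheff\'e's lemma, the laws converge in total variation. Together with \eqref{flat}, this shows that the laws of $Z+sK$ are Cauchy in total variation as $s\downarrow0$. Their limit is the law of $Z$, which therefore has a density. It also follows that $\dtv(\hat X_n,Z)\to0$; that is,
\begin{equation}\label{coarse}
\dtv(W_n+\Gamma U_0,Z_n)\to0 .
\end{equation}

\emph{Part (i).} Continuity of translation in $L^1$ gives $\dtv(Z_n,Z_n+h)\to0$ for each $h$. This proves necessity. It also gives $\dtv(Z_n+U,Z_n)\to0$, so that \eqref{coarse} implies $\dtv(W_n+U+\Gamma U_0,Z_n)\to0$. If the shift condition in (i) holds, then dominated convergence gives $\dtv(W_n+U+\Gamma U_0,W_n+U)\to0$. This proves sufficiency.

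\emph{Part (ii).} We first show that, for $v\in\cV$ and any $U'$ with a density,
\begin{equation}\label{onestep}
\dtv(W_n+U',W_n+U'+v)\to0 .
\end{equation}
Take $F$ in \eqref{beta} with $k=1$ and $v_1=v$, and let $\e$ be the second term there. Construct $\Phi$ on $\{0,\dots,N\}$ and $T\sim\mathrm{Bi}(N,\frac12)$ as in the previous proof, and set $\Phi(N+1):=\Phi(N)+v$. Identity \eqref{path} holds with $v$ as the expected increment. Hence, for $\eta>0$,
\[
\pr\bigl[|\Phi(T+1)-\Phi(T)-v|>\eta\bigr]\le\pr[T>3N/4]+2\e/\eta .
\]
Also $\dtv(\Phi(T+1),\Phi(T))\le\dtv(T+1,T)\le N^{-1/2}$. So, for $\eta\le1$, the distance in \eqref{onestep} is at most
\[
\frac2\eta\,\beta_{W_n}(N;v)+N^{-1/2}+\pr[T>3N/4]+\sup_{|y|\le\eta}\dtv(U',U'+y).
\]
Taking $\eta$ small, and then $N=\lceil cm_n\rceil$ with $c$ chosen by \eqref{steps}, proves \eqref{onestep}.

We finish with a duality argument familiar from Wiener's Tauberian theorem. Let $\mu_n$ be the law of $W_n$, and let
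\[
\mathcal J:=\{\chi\in L^1(\R^d)\colon\|\mu_n*\chi\|_1\to0\}.
\]
This is a closed subspace of $L^1$. By \eqref{onestep}, it contains $\chi(\cdot-v)-\chi$ for all $\chi\in L^1$ and $v\in\cV$. Suppose that $\phi\in L^\infty$ annihilates $\mathcal J$. Then $\phi(\cdot+v)=\phi$ almost everywhere, for each $v\in\cV$. Any mollification $\phi_s$ of $\phi$ is therefore a continuous $\G$-invariant function.

Since $U$ is uniform modulo $\G$, we have $\E\phi_s(U+h)=\E\phi_s(U)$ for every $h$. Letting $s\downarrow0$ shows that $\phi$ annihilates $\psi(\cdot-h)-\psi$, where $\psi$ is the density of $U$. By the Hahn--Banach theorem, $\psi(\cdot-h)-\psi\in\mathcal J$. This is the shift condition in (i).
\end{proof}

\end{document}
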